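\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\slk}{sl}
\DeclareMathOperator{\val}{val}

\title{Additive Stabilizers for Arbitrary Weighted Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A network bargaining game has a balanced outcome, and a matching game has a non-empty core, exactly when the underlying weighted graph is stable. An additive stabilizer makes a graph stable by raising edge weights, and its cost is the total increase. The known $\sqrt{n}$-approximation for the cheapest additive stabilizer of an $n$-vertex graph requires all weights to be equal, and it also restricts the Gallai-Edmonds decomposition.

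We remove both assumptions and lower the ratio. We give a deterministic polynomial-time $O(n^{0.33}\log^3 n)$-approximation for all graphs and all non-negative weights. Its structural basis is a lemma that merges fractional vertex covers, each vanishing at one vertex, into a cover vanishing at all of these vertices. We also determine the exact approximability in terms of the maximum degree: for every $\Delta\ge 3$, ratio $\Delta$ is achievable and ratio $\Delta-\epsilon$ is NP-hard, even with two distinct weights.
\end{abstract}

\section{Introduction}

In many markets an agent can close only one deal, and only with a partner she knows. The \emph{network bargaining} game of Kleinberg and Tardos \cite{KT} models such a market by a graph $G=(V,E)$ whose vertices are the agents. An edge $uv$ is a possible deal of value $w_{uv}\ge0$. An outcome consists of a matching and a division of the value of each matching edge between its ends. It is stable if no two neighbours together earn less than the value of their edge, and a balanced outcome exists whenever a stable one does. The stable payoff vectors form the core of the \emph{matching game}, which goes back to Shapley and Shubik \cite{SS}.

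Whether stable outcomes exist is a question about linear programs. Call $y\in\R^V_+$ a \emph{cover} if $y_u+y_v\ge w_{uv}$ for all $uv\in E$. Let $\nu$ be the maximum weight of a matching, and let
\[
\tau:=\min\{y(V): y\text{ is a cover}\}.
\]
By duality, $\tau$ is the maximum weight of a fractional matching. Stable outcomes exist if and only if $\nu=\tau$, and in that case $(G,w)$ is called \emph{stable}.

Bock et al.\ \cite{Bock} initiated the study of small modifications that make a graph stable. Deleting edges or vertices forbids deals or excludes agents. Chandrasekaran, Gottschalk, K\"onemann, Peis, Schmand and Wierz \cite{CGK} proposed to subsidize deals instead. They worked with unit weights. We take up their problem in the original bargaining model, where deals have different values.

\begin{definition}[Minimum Fractional Additive Stabilizer]
An instance of MFASP is a simple graph $G=(V,E)$ with rational weights $w\ge0$. The task is to find $c\in\R^E_+$ minimizing $c(E)$ such that $(G,w+c)$ is stable. We write $\OPT$ for the minimum and $n=|V|$.
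\end{definition}

For unit weights, it is shown in \cite{CGK} that an $o(\log n)$-approximation would imply $P=NP$, and that ratio $O(n^{1/24-\epsilon})$ would improve on the best algorithm for Densest $k$-Subgraph. The same paper gives a $\min\{\OPT,\sqrt n\}$-approximation for unit-weight graphs whose Gallai-Edmonds decomposition has no singleton component. We know of no published algorithm with a sublinear ratio for weighted graphs.

\subsection{Our contributions.}

Our first result settles the approximability of MFASP for every fixed maximum degree $\Delta\ge3$.

\begin{theorem}\label{thm:degree}
MFASP has a polynomial-time $\Delta$-approximation algorithm in graphs of maximum degree $\Delta$. For every integer $\Delta\ge3$ and every $\epsilon>0$, approximating MFASP within $\Delta-\epsilon$ in such graphs is NP-hard, even if all weights belong to $\{\Delta+1,2\Delta\}$.
\end{theorem}

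This might suggest that only a ratio close to $n$ is possible when degrees are unbounded. Our main result shows that one can do far better.

\begin{theorem}\label{thm:main}
MFASP has a deterministic polynomial-time $O(n^{0.33}\log^3 n)$-approximation algorithm for arbitrary graphs and arbitrary non-negative weights.
\end{theorem}

The analysis in \cite{CGK} rests on two facts about unit weights: an optimal stabilizer uses a maximum matching, and one Gallai-Edmonds decomposition describes all maximum matchings. With weights we must also consider matchings that are only nearly optimal, and these have no common decomposition. We replace the decomposition by a \emph{merging lemma} (Lemma~\ref{lem:merge}). It measures all covers against one reference matching. For a suitable set $B$ of vertices, it shows that a subsidy which allows each single vertex of $B$ to be paid nothing is, up to a small correction, sufficient to pay all of $B$ nothing. Stabilization thereby becomes a covering problem in which each vertex imposes a convex constraint.

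The covering problem resembles Red-Blue Set Cover, and guessing heavily used elements of the optimum, as in \cite{CMV}, leads to the exponent $1/3$. To get below $1/3$ we treat the possible guesses as the objects of a second covering problem and filter them repeatedly.

We have not optimized the exponent $0.33$ or the running time. We do not determine the best possible exponent of $n$. The degree threshold for \emph{unit} weights also remains open.

\subsection{Further related work.}

Koh and Sanit\`a \cite{KS} studied stabilization of weighted graphs by deletion. They solve the vertex version exactly and give an $O(\Delta)$-approximation for the edge version. See \cite{Survey} for a survey of matching games and their stabilizers. The walk argument in Lemma~\ref{lem:helly} is a variant of the characterization of stability by augmenting flowers and bi-cycles \cite{KT,KS}.

Chlamt\'a\v{c}, Makarychev and Vakilian \cite{CMV} obtained cube-root approximations for Red-Blue Set Cover and for Minimum Monotone Satisfying Assignment of depth four. Lemma~\ref{lem:guess} adapts their guessing step to fractional certificates. Repeated restriction to the neighbourhoods of guessed vertices is familiar from algorithms for Densest $k$-Subgraph \cite{BCCFV}. The set system in Section~\ref{sec:hard} is a standard encoding of Label Cover; compare \cite{DS}.

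\section{Preliminaries}

For a matching $M$, let $\ex(M)$ be the set of vertices that it exposes. For $S\subseteq V$, let $E[S]$ be the set of edges inside $S$ and $\delta(S)$ the set of edges leaving $S$. We write $\|\cdot\|$ for the $\ell_1$-norm. Logarithms have base two.

A \emph{solution} is a pair $(M,y)$, where $M$ is a matching and $y$ is a cover that vanishes on $\ex(M)$. Its \emph{cost} is $y(V)-w(M)$. A solution gives a stabilizer of the same cost: set $c_{uv}=y_u+y_v-w_{uv}$ on $M$ and $c=0$ elsewhere. Conversely, let $(G,w+c)$ be stable. By complementary slackness, an optimal matching and an optimal cover for $w+c$ form a solution of cost at most $c(E)$. Hence $\OPT$ is the least cost of a solution. We fix an optimal solution $(M^*,y^*)$ and note that
\begin{equation}\label{eq:chain}
w(M^*)\le\nu\le\tau\le y^*(V)=w(M^*)+\OPT .
\end{equation}

The \emph{coordinates} of a matching $M$ are the members of $J(M):=M\cup\ex(M)$. There are at most $n$ of them. The \emph{slack vector} $\slk_M(y)\in\R_+^{J(M)}$ of a cover $y$ has entry $y_u+y_v-w_{uv}$ at $uv\in M$ and entry $y_u$ at $u\in\ex(M)$. Thus $\|\slk_M(y)\|=y(V)-w(M)$.

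\begin{definition}
A vector $z\in\R_+^{J(M)}$ \emph{serves} a vertex $v$ if there is a cover $y$ with $y_v=0$ and $\slk_M(y)\le z$.
\end{definition}

Given a penalty $\theta\ge0$ and a set $Q\subseteq V$ of vertices exempt from it, define
\[
\val_Q(N):=w(N)-\theta\,|\ex(N)\setminus Q|,\qquad
\Gamma(Q):=\max\{\val_Q(N):N\text{ is a matching}\}.
\]
Maximizing weight minus arbitrary penalties on exposed vertices is a maximum-weight matching problem: add the penalty of each vertex to the weights of its edges. Clearly $\Gamma(Q)\le\Gamma(Q\cup\{v\})\le\Gamma(Q)+\theta$.

We use the dual solution produced by Edmonds' algorithm \cite{Edmonds}; see also \cite[Chapter~26]{Schrijver}. For any weights $\tilde w\ge0$ there are $\tilde\eta\in\R^V_+$, a laminar family $\mathcal L$ of odd sets of size at least three, and numbers $\zeta_S>0$ for $S\in\mathcal L$, with the following properties.
\begin{enumerate}[(E1)]
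\item For every edge $uv$, the number $\sigma_{uv}:=\tilde\eta_u+\tilde\eta_v+\sum_{S\ni u,v}\zeta_S-\tilde w_{uv}$ is non-negative. The edge is \emph{tight} if $\sigma_{uv}=0$.
\item Every maximum-weight matching consists of tight edges, exposes only vertices with $\tilde\eta_u=0$, and has $(|S|-1)/2$ edges inside every $S\in\mathcal L$.
\item For $T\in\mathcal L$ and $u\in T$, some matching of tight edges covers exactly $T\setminus\{u\}$ and has $(|S|-1)/2$ edges inside every $S\in\mathcal L$ with $S\subseteq T$.
\end{enumerate}

\section{Structural Results}

We begin with the algorithmic half of Theorem~\ref{thm:degree}.

\begin{lemma}\label{lem:degree}
If $G$ has maximum degree $\Delta\ge1$, then a solution of cost at most $\Delta(\tau-\nu)\le\Delta\cdot\OPT$ can be found in polynomial time.
\end{lemma}
\begin{proof}
Take a maximum-weight matching $M$ and a minimum cover $y$, and let $B=\ex(M)$. Edges inside $B$ have weight zero, and $y(B)\le\tau-\nu$. For each $v\in B$, add $y_v$ to all neighbours of $v$ outside $B$ and set $y_v$ to zero. This gives a solution of cost at most $\tau-\nu+(\Delta-1)y(B)$. By \eqref{eq:chain}, $\tau-\nu\le\OPT$.
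\end{proof}

Next we ask when covers that vanish at single vertices can be merged. Fix a matching $M$ and write $\bar u$ for the mate of $u$. A \emph{chain} is a walk $u_1,\bar u_1,\dots,u_k,\bar u_k$ with $k\ge1$ in which each $\bar u_iu_{i+1}$ is an edge outside $M$. A \emph{link} of a set $B\subseteq V$ consists of a chain that repeats no edge of $M$, together with edges $vu_1$ and $v'\bar u_k$ for two distinct vertices $v,v'\in B$. These two vertices may lie on the chain. The \emph{gain} of the link is
\[
w_{vu_1}+w_{v'\bar u_k}+\sum_{i<k}w_{\bar u_iu_{i+1}}-\sum_{i\le k}w_{u_i\bar u_i}.
\]
A vector $z\in\R_+^{J(M)}$ \emph{blocks} the link if the gain is at most $\sum_i z_{u_i\bar u_i}$. Unblocked links turn out to be the only obstruction to merging.

\begin{lemma}\label{lem:helly}
Let $B\ne\emptyset$ span no edge of positive weight. If $z\in\R_+^{J(M)}$ serves every vertex of $B$ and blocks every link of $B$, then some cover $y$ vanishes on $B$ and has $y(V)\le w(M)+\|z\|$.
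\end{lemma}
\begin{proof}
Raise the weight of each $e\in M$ by $z_e$. Attach to each exposed vertex $u$ a pendant edge of weight $z_u$ and add it to $M$. Now $M$ is perfect. Let $\omega_u=\omega_{\bar u}$ be the new weight of $u\bar u$. Call a cover of the new graph \emph{exact} if $y_u+y_{\bar u}=\omega_u$ for all $u$.

A \emph{demand} at $u$ is either the number $0$, or an original weight $w_{uv}$ with $v\in B$; in the latter case it \emph{belongs to} $v$. Since $z$ serves $v\in B$, we obtain, by raising values, an exact cover $y^v$ with $y^v_u\ge w_{uv}$ for all original edges $uv$. So $y^v$ meets all zero demands and all demands belonging to $v$. We will construct an exact cover that meets all demands.

For a chain $W$ in the new graph let $g(W)=\sum_{i<k}w_{\bar u_iu_{i+1}}-\sum_{i\le k}\omega_{u_i}$. We claim that
\begin{equation}\label{eq:walk}
a+g(W)+a'\le0
\end{equation}
whenever $a$ is a demand at the first vertex of $W$ and $a'$ is a demand at its last vertex.

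Summing constraints along $W$ gives $y_{u_1}+g(W)+y_{\bar u_k}\le0$ for every exact cover $y$. This proves \eqref{eq:walk} unless $a$ and $a'$ belong to distinct vertices of $B$. In that case $W$ contains no added pendant edge, and we use induction on its length. If $W$ repeats no edge of $M$, then \eqref{eq:walk} says that $z$ blocks a link. If $W$ traverses an edge of $M$ twice in the same direction, delete the closed walk between the starts of the two traversals. Summing the constraints of an exact cover around this closed walk shows that the deletion does not decrease $g$, so induction applies. Otherwise $u_i=\bar u_j$ for some $i<j$. Split $W$ at these two positions as $W_1W_0W_2$. Then $W_1W_0W_1^{-1}$ and $W_2^{-1}W_0W_2$ are chains, and their $g$-values add up to $2g(W)$. Inequality \eqref{eq:walk} is already known for the first with demands $a,a$ and for the second with demands $a',a'$. Adding the two inequalities proves the claim.

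Let $b_x$ be the infimum of $-a-g(W)$ over all chains $W$ ending at $x$ and all demands $a$ at the first vertex of $W$. By \eqref{eq:walk}, $b_x\ge0$. Put $\ell_x=\omega_x-b_{\bar x}$. We have three inequalities.
\begin{enumerate}[(i)]
\item $\ell_x\ge a$ for each demand $a$ at $x$. This follows from the chain $x,\bar x$.
\item $b_u+\ell_x\ge w_{ux}$ for each edge $ux\notin M$. This follows by extending chains that end at $u$ by $x,\bar x$.
\item $\ell_x\le b_x$. Indeed, join a chain ending at $\bar x$ to the reverse of a chain ending at $x$, so that they share the edge $x\bar x$. Then \eqref{eq:walk} gives $b_x+b_{\bar x}\ge\omega_x$.
\end{enumerate}
Fix an exact cover $y^0$, and let $y_x$ be the point of $[\ell_x,b_x]$ nearest to $y^0_x$. Then $y_x+y_{\bar x}=\omega_x$, and $y$ meets all demands by (i). Consider an edge $ux\notin M$. If $y_u=b_u$ or $y_x=b_x$, it is covered by (ii). Otherwise $y_u\ge y^0_u$ and $y_x\ge y^0_x$, so it is covered again.

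Restrict $y$ to $V$ and reset it to zero on $B$. Since all demands were met and edges inside $B$ have weight zero, the result is a cover of $(G,w)$. Its value is at most $w(M)+\|z\|$.
\end{proof}

The next lemma shows that links can be blocked cheaply, provided that $B$ is exposed by an optimal matching. This matching need not be the reference matching $M$.

\begin{lemma}[Merging]\label{lem:merge}
Let $N$ attain $\Gamma(Q)$ and let $\emptyset\ne B\subseteq Q\cap\ex(N)$. Let $M$ be any matching, and let $z\in\R_+^{J(M)}$ serve every vertex of $B$. Then some cover $y$ vanishes on $B$ and satisfies
\[
y(V)\le w(M)+\|z\|+3\bigl(\Gamma(Q)-\val_Q(M)\bigr)+2\bigl(\tau-w(N)\bigr).
\]
\end{lemma}
\begin{proof}
Let $\theta_u=0$ for $u\in Q$ and $\theta_u=\theta$ otherwise. Apply (E1)--(E3) to the weights $w_{uv}+\theta_u+\theta_v$, for which $N$ is optimal, and put $\eta_u=\tilde\eta_u-\theta_u$. Then
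\begin{equation}\label{eq:dual}
w_{uv}=\eta_u+\eta_v+\sum_{S\ni u,v}\zeta_S-\sigma_{uv}.
\end{equation}
Moreover, $\eta$ vanishes on $B$, and every $S\in\mathcal L$ contains at most one vertex of $B$. Let $d_S=(|S|-1)/2-|M\cap E[S]|$. Summing \eqref{eq:dual} over $N$ and over $M$ gives
\begin{equation}\label{eq:deficit}
\Gamma(Q)-\val_Q(M)=\sigma(M)+\sum_S\zeta_Sd_S+\tilde\eta(\ex(M)).
\end{equation}

We first show that
\begin{equation}\label{eq:blossoms}
\sum_{S:\,S\cap B\neq\emptyset}\zeta_S\le2\bigl(\tau-w(N)\bigr).
\end{equation}
Suppose $v\in B$ lies in a member of $\mathcal L$, and let $T$ be the largest such member. No edge of $N$ leaves $T$, and these sets $T$ are disjoint for different $v$. By (E3), the smallest member containing $v$ spans a tight edge $vu$. Let $N'$ be the matching given by (E3) for $T$ and $u$. By \eqref{eq:dual},
\[
w(N')=w(N\cap E[T])-\eta_u,\qquad w_{vu}=\eta_u+\sum_{S\ni v}\zeta_S .
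\]
Half the sum of the incidence vectors of $N\cap E[T]$, $N'$ and $\{vu\}$ is a fractional matching on $T$. Its weight is $w(N\cap E[T])+\frac12\sum_{S\ni v}\zeta_S$. Substituting it for $N\cap E[T]$, for all $v$ at once, proves \eqref{eq:blossoms}.

Call $S\in\mathcal L$ \emph{active} if it meets $B$ or if $d_S\ge1$. Define $z'$ to be zero on $\ex(M)$, and for $e\in M$ let
\[
z'_e=\sigma_e+\sum_{S\text{ active}:\ e\in\delta(S)}\zeta_S .
\]
Since $|M\cap\delta(S)|\le2d_S+1$, we get from \eqref{eq:deficit} and \eqref{eq:blossoms} that
\[
\|z'\|\le3\bigl(\Gamma(Q)-\val_Q(M)\bigr)+2\bigl(\tau-w(N)\bigr).
\]

We show that $z'$ blocks every link. Consider a link between $v$ and $v'$, and let $K$ be the set of its $k$ matching edges $u_i\bar u_i$. Let $M'$ be the multiset obtained from $M$ by replacing $K$ with the other $k+1$ edges of the link. This raises the degrees of $v$ and $v'$ by one and preserves all other degrees. As $\eta_v=\eta_{v'}=0$, equation \eqref{eq:dual} bounds the gain by
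\[
\sigma(K)+\sum_S\zeta_S\,x_S,\qquad\text{where }x_S:=|M'\cap E[S]|-|M\cap E[S]| .
\]
Counting degrees in $S$ gives $2x_S\le|S\cap\{v,v'\}|+|K\cap\delta(S)|$. Since $|S\cap\{v,v'\}|\le1$ and $x_S$ is an integer, $x_S\le|K\cap\delta(S)|$. If $S$ is not active, then $2x_S\le1$, and so $x_S\le0$. The gain is therefore at most $z'(K)$.

By optimality of $N$, the set $B$ spans no edge of positive weight. Lemma~\ref{lem:helly}, applied to $z+z'$, completes the proof.
\end{proof}

Finally, we need an approximate additivity property of $\Gamma$. We use the following notation for two matchings $N,N'$. \emph{Flipping} a component $K$ of $N\triangle N'$ replaces $N$ by $N\triangle K$. The components are vertex-disjoint, so the changes in $\val_Q$ caused by different flips add up.

\begin{lemma}\label{lem:additive}
Let $\theta>0$, let $S\cap Q=\emptyset$, and write $\Gamma(Q\cup S)=\Gamma(Q)+\theta(|S|-d)$. There is a set $S'\subseteq S$ with $|S'|\ge|S|-4d$ such that $\Gamma(Q\cup C)\ge\Gamma(Q)+\theta|C|/2$ for all $C\subseteq S'$.
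\end{lemma}
\begin{proof}
Let $N$ attain $\Gamma(Q)$ and let $N'$ attain $\Gamma(Q\cup S)$. Flipping a component $K$ lowers $\val_Q(N)$ by some amount $\theta\lambda_K\ge0$. Flipping all components shows that $d=\sum_K\lambda_K+|S\setminus\ex(N')|$. Let $S'$ consist of those vertices of $S\cap\ex(N')$ that lie on no component with $\lambda_K>1/2$. Each component contains at most two vertices of $\ex(N')$, so $|S'|\ge|S|-4d$. Given $C\subseteq S'$, flip the components that meet $C$. This lowers $\val_Q$ by at most $\theta|C|/2$, and the resulting matching exposes $C$.
\end{proof}

\section{Inapproximability}\label{sec:hard}

We now prove the second half of Theorem~\ref{thm:degree}. A Label Cover instance consists of a bipartite graph with $m$ edges, a label set, and a non-empty set of admissible label pairs for each edge. For every fixed $\xi>0$ it is NP-hard to distinguish instances in which some labeling satisfies all edges from instances in which every labeling satisfies fewer than $\xi m$ edges \cite{ALMSS,Raz}. Fix a large integer $q$ and take $\xi=1/(2q^5)$. We call the two cases YES and NO.

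\paragraph{A set system.} Create $q$ \emph{colours} for each edge, $r=qm$ in total. For each vertex $x$ and label $a$, create $\deg(x)$ \emph{elements}. A colour of the edge $xx'$ has one \emph{terminal} $t$ for each admissible pair $(a,a')$. Its set $R(t)$ consists of the elements of $(x,a)$ and of $(x',a')$. In the YES case we can choose one terminal of each colour so that the union of their sets has $2m=2r/q$ elements.

\begin{claim}\label{cl:hall}
In the NO case, let $T$ be a set of terminals of distinct colours. Then all but at most $r/q$ terminals $t\in T$ can be assigned distinct representatives from their sets $R(t)$.
\end{claim}
\begin{proof}
Otherwise, by the deficiency form of Hall's theorem, some $T'\subseteq T$ has $|T'|>r/q$ and $|\bigcup_{t\in T'}R(t)|<r$. Let $L_x$ be the set of labels that $T'$ uses at $x$. Then $\sum_x\deg(x)|L_x|<qm$, so fewer than $m/(2q)$ edges $xx'$ have $|L_x|+|L_{x'}|>2q^2$. More than $m/q$ edges have a terminal in $T'$. Hence more than $m/(2q)$ edges have an admissible pair in $L_x\times L_{x'}$ and satisfy $|L_x||L_{x'}|\le q^4$. Random labels from the lists satisfy more than $\xi m$ edges in expectation, a contradiction.
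\end{proof}

\paragraph{The graph.} We first build an acyclic digraph from trees in which every node has at most two children. For each colour, take an out-tree whose leaves are its terminals. Then add $\Delta-1$ disjoint copies of the following \emph{network}. For each terminal $t$, the network has an out-tree with leaves $(t,f)$, $f\in R(t)$, and there is an arc from $t$ to the root of this tree. For each element $f$ in use, it has an in-tree whose leaves are the nodes $(t,f)$ and whose root is a new node, called a \emph{sink}.

To obtain $G$, replace each node $a$ by an edge $a^-a^+$ and each arc $(a,b)$ by the edge $a^+b^-$. For each sink $a$, add two vertices that form a triangle with $a^+$. For each colour, add a new triangle and join one of its vertices to $a^-$, where $a$ is the root of the colour's tree. The vertices $t^+$ of terminals have degree $\Delta$, and all other degrees are at most three.

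Let $\hat y$ equal $1$ on the vertices $t^+$ of terminals and $\Delta$ elsewhere. Set $w_{uv}=\hat y_u+\hat y_v$, which is $\Delta+1$ or $2\Delta$. A vector $y=\hat y+\pi\ge0$ is a cover exactly when $\pi_u+\pi_v\ge0$ on all edges. The cost of a solution $(M,y)$ is
\begin{equation}\label{eq:cost}
\pi(V)+\hat y(\ex(M)).
\end{equation}

\begin{claim}
In the YES case, $\OPT\le r+2(\Delta-1)r/q$.
\end{claim}
\begin{proof}
For each colour, let $a_1,\dots,a_k$ be the path in its tree from the root to the chosen terminal. Match $a_1^-$ into the colour's triangle, and match $a_i^+$ to $a_{i+1}^-$ for $i<k$. Use the edge $a^-a^+$ for every other node, and match the two remaining vertices of every triangle. This exposes exactly the $r$ vertices $t^+$ of the chosen terminals.

Let $Z$ be the set of nodes reachable from the chosen terminals, including these terminals. Set $\pi_{a^-}=1$ for $a\in Z$, set $\pi_{a^+}=-1$ for all $a\in Z$ that are not sinks, and set $\pi=0$ elsewhere. This gives a solution. Here $\pi(V)$ is the number of sinks in $Z$, which is $2(\Delta-1)r/q$.
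\end{proof}

\begin{claim}
In the NO case, $\OPT\ge\Delta r-(\Delta-1)r/q$.
\end{claim}
\begin{proof}
Let $(M,\hat y+\pi)$ be a solution. From each colour that has one, choose a terminal $t$ with $t^+$ exposed. Let $T$ be the set of chosen terminals. Let $Z$ consist of all network nodes and all nodes in the trees of the other $r-|T|$ colours. Delete the $|Z|$ vertices $a^-$ with $a\in Z$. The components containing the vertices $a^+$ with $a\in Z$, together with the triangles of those colours, are $|Z|+r-|T|$ odd components. So $M$ exposes at least $r-|T|$ of their vertices, and none of these is the vertex $t^+$ of a terminal. Thus
\[
\hat y(\ex(M))\ge|T|+\Delta(r-|T|).
\]

Partition $V$ into cells. Each colour triangle is a cell, and each node $a$ has a cell consisting of $a^-$, $a^+$ and, if $a$ is a sink, its two extra vertices. The sum of $\pi$ over any cell is non-negative. By Claim~\ref{cl:hall}, each copy of the network contains at least $|T|-r/q$ node-disjoint paths $b_1,\dots,b_k$ from an out-neighbour of some $t\in T$ to a sink. The cells of such a path, together with $t^+$, can be partitioned into the edges $t^+b_1^-,b_1^+b_2^-,\dots,b_{k-1}^+b_k^-$ and one triangle. Since $\pi_{t^+}=-1$, the sum of $\pi$ over these cells is at least $1$. Hence $\pi(V)\ge(\Delta-1)(|T|-r/q)$, and the claim follows from \eqref{eq:cost}.
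\end{proof}

The ratio of the two bounds tends to $\Delta$ as $q$ grows. Together with Lemma~\ref{lem:degree}, this proves Theorem~\ref{thm:degree}.

\section{An Approximation Algorithm for Arbitrary Graphs}

In this section we prove Theorem~\ref{thm:main}. A summary of the algorithm appears at the end.

By Lemma~\ref{lem:degree} we may assume that $n$ exceeds a large constant and that $\tau>\nu$. Since $\tau-\nu\le\OPT\le n(\tau-\nu)$, trying $O(\log n)$ values lets us assume that we know $\Lambda$ with $\OPT\le\Lambda\le2\,\OPT$. Put
\[
\alpha=n^{0.33},\qquad L=\lceil\log(64n)\rceil+1,\qquad \beta=(256L+1)\Lambda .
\]

\subsection{Reduction to good steps}

The algorithm maintains a matching $M$ and a set $P$ of vertices that may remain exposed. Initially $M$ has maximum weight and $P=\emptyset$. As long as $r:=|\ex(M)\setminus P|$ is positive, it runs a \emph{phase} with parameters
\[
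\theta=256\Lambda/r,\qquad \phi=\alpha/r,\qquad F=\phi\beta .
\]
Throughout the phase, coordinates and slack vectors refer to this fixed $M$.

The phase grows a set $Q$, starting from $Q=P$. For the current $Q$ and for $B\subseteq V\setminus Q$, write
\[
\gamma(B):=\bigl(\Gamma(Q\cup B)-\Gamma(Q)\bigr)/\theta .
\]
Adding a vertex to $B$ increases $\gamma(B)$ by an amount between $0$ and $1$. A \emph{good step} is a pair $(B,z)$ such that $z$ serves every vertex of $B$, $\gamma(B)\ge1/8$ and $\|z\|\le F\gamma(B)$.

We compute a matching $N$ attaining $\Gamma(Q)$. If $|\ex(N)\setminus Q|>r/2$, we find a good step $(B,z)$, add $B$ to $Q$, and repeat. Otherwise the phase ends: we add $Q\cap\ex(N)$ to $P$ and replace $M$ by $N$.

Each phase at least halves $r$, so there are at most $L$ phases. Moreover,
\[
w(N)\ge\Gamma(Q)\ge\val_P(M)=w(M)-256\Lambda .
\]
By \eqref{eq:chain}, $y^*(V)\le\nu+\Lambda$. Therefore, in every phase,
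\begin{equation}\label{eq:inv}
y^*(V)-\beta\le\val_P(M)\le\min\{w(M),w(N)\}.
\end{equation}

\begin{proposition}\label{prop:step}
If $|\ex(N)\setminus Q|>r/2$, then a good step can be found in polynomial time.
\end{proposition}

We prove the proposition in the next two subsections. First we show that it suffices.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:inv} and $\Gamma(Q)\le\nu$, the value $\Gamma(Q)$ increases by at most $\beta$ during a phase. So a phase has at most $8\beta/\theta=O(nL)$ steps. The sum of their vectors $z$ serves every vertex of $Q\setminus P$, and its norm is at most $F\beta/\theta\le2L\alpha\beta$.

Let $B_i$ be the set of vertices newly added to $P$ in phase $i$. If $B_i\ne\emptyset$, then Lemma~\ref{lem:merge} and \eqref{eq:inv} give a cover $y^i$ that vanishes on $B_i$ and satisfies
\[
y^i(V)\le\nu+(2L\alpha+5)\beta .
\]

After the last phase, compute a matching $\bar M$ of maximum weight among those covering $V\setminus P$. The last matching $N$ is a candidate, so $w(\bar M)\ge y^*(V)-\beta$. Let $B=\ex(\bar M)$. If $B=\emptyset$, then $\bar M$ and a minimum cover form a solution of cost at most $\beta$.

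Otherwise, let $\bar z=\sum_i\slk_{\bar M}(y^i)$. This vector serves every vertex of $B$ with respect to $\bar M$. Every link of $B$ is now an $\bar M$-augmenting path, so its gain is at most zero by the choice of $\bar M$. For the same reason, $B$ spans no edge of positive weight. By Lemma~\ref{lem:helly}, there is a solution $(\bar M,y)$ of cost at most
\[
\|\bar z\|\le L(2L\alpha+6)\beta=O(n^{0.33}\log^3n)\cdot\OPT .
\]
The best cover $y$ for $\bar M$ is found by linear programming.
\end{proof}

\subsection{Certificates}

Fix $Q$ and $N$ as in Proposition~\ref{prop:step}. Let $z^*=\slk_M(y^*)$. This vector serves every vertex of $\ex(M^*)$, and $\|z^*\|\le\beta$ by \eqref{eq:inv}. We first identify many useful vertices of $\ex(M^*)$. They are used only in the analysis.

\begin{lemma}\label{lem:planted}
There is a set $A\subseteq\ex(M^*)\setminus Q$ with $|A|\ge r/4$ and the following property. For all $A_1\subseteq A$ and $B\subseteq V\setminus Q$, there is a set $A_2\subseteq A_1\setminus B$ with $|A_2|\ge\frac78|A_1|-5|B|$ such that
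\[
\gamma(B\cup C)\ge\gamma(B)+|C|/2\quad\text{for all }C\subseteq A_2 .
\]
\end{lemma}
\begin{proof}
Call a component $K$ of $N\triangle M^*$ \emph{costly} if $w(K\cap N)-w(K\cap M^*)>\theta/32$. Exchanging all costly components in $M^*$ gives a matching, and $\nu-w(M^*)\le\Lambda$. So there are at most $32\Lambda/\theta=r/8$ costly components. They contain at most $r/4$ vertices of $\ex(N)$.

Consider the remaining vertices $x\in\ex(N)\setminus Q$, of which there are more than $r/4$. If $x\in\ex(M^*)$, put $x$ into $A$. Otherwise $x$ is an end of a path component that is not costly. The other end lies in $\ex(M^*)\setminus Q$, since otherwise flipping the path would increase $\val_Q(N)$. Put this other end into $A$. Distinct vertices $x$ give distinct members of $A$. Flipping the corresponding paths shows that $\gamma(S)\ge\frac{31}{32}|S|$ for all $S\subseteq A$.

Now let $S=A_1\setminus B$. Then $\gamma(B\cup S)-\gamma(B)\ge\frac{31}{32}|S|-|B|$. Apply Lemma~\ref{lem:additive} to $Q\cup B$ and $S$, with $d\le|S|/32+|B|$. It gives a suitable set $A_2$ of size at least $\frac78|S|-4|B|$.
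\end{proof}

A set $B$ with large $\gamma(B)$ either yields a good step or comes with dual certificates that many of its vertices are expensive. A \emph{certificate} for $v$ is a vector $p\in[0,1]^{J(M)}$ such that $p^Tz\ge F/32$ for every $z$ that serves $v$. This property can be tested by linear programming.

\begin{lemma}\label{lem:block}
Let $B\neq\emptyset$ and $\gamma(B)\ge|B|/4$. In polynomial time we can find either a good step, or certificates $p_v$ for at least $|B|/32$ vertices $v\in B$ whose sum is at most $1$ in every coordinate.
\end{lemma}
\begin{proof}
Consider the linear program that minimizes
\[
\|z\|+F\sum_{v\in B}(1-\lambda_v)
\]
over $z\ge0$, $\lambda\in[0,1]^B$ and vectors $y^v$ for $v\in B$. Each $y^v$ must be a cover for the weights $\lambda_vw$ with $y^v_v=0$, and its slack vector for these weights must be at most $z$.

Suppose the optimum is at most $F|B|/16$. Then $B'=\{v:\lambda_v\ge1/2\}$ omits at most $|B|/8$ vertices of $B$, so $\gamma(B')\ge|B|/8$. The covers $y^v/\lambda_v$ show that $2z$ serves every vertex of $B'$. As $\|2z\|\le F|B|/8$, the pair $(B',2z)$ is a good step.

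Otherwise, let $p_v\ge0$ be the optimal dual multipliers of the slack constraints of $v$. Dual feasibility gives $\sum_vp_v\le1$ in every coordinate. Let $a_v$ be the minimum of $p_v^Tz$ over all $z$ serving $v$. In the Lagrangian we may choose, for each $v$ separately, either $\lambda_v=0$ and $y^v=0$, or $\lambda_v=1$. So strong duality gives
\[
\sum_{v\in B}\min\{F,a_v\}>F|B|/16 .
\]
Hence $a_v\ge F/32$ for at least $|B|/32$ vertices.
\end{proof}

We now produce certificates for a whole family of sets. It will be important that the same certificates are spread out both within each set and over the family. Call a family $\F$ of subsets of $V\setminus Q$ \emph{$(h,\kappa)$-rich} if there are $h$ pairwise disjoint subsets of $A$, each of size $\kappa$ and each contained in a member of $\F$. We call these subsets \emph{groups}, and we fix for each group a member containing it, its \emph{host}. Hosts need not be distinct. A pair $(U,v)$ is \emph{planted} if $v$ lies in a group with host $U$. There are $h\kappa$ planted pairs.

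\begin{lemma}\label{lem:cert}
Let $\F$ be a family of subsets of $V\setminus Q$ of size at most $s$, and let $h,\kappa\in\{1,\dots,n\}$. In time polynomial in $|\F|$ and the input size, we can find either a good step, or vectors $p_{U,v}\in[0,1]^{J(M)}$ for $v\in U\in\F$ such that:
\begin{enumerate}[(a)]
\item $\sum_{v\in U}p_{U,v}(e)=O(s/\kappa)$ for every $U\in\F$ and every coordinate $e$;
\item $\sum_{U\in\F}\sum_{v\in U}p_{U,v}(e)=O\bigl(|\F|s/(h\kappa)\bigr)$ for every coordinate $e$;
\item if $\F$ is $(h,\kappa)$-rich, then $p_{U,v}^Tz^*\ge F/32$ for at least half of the planted pairs.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with $p_{U,v}=0$ for all pairs and with a residual set $R_U=U$ for each $U\in\F$. We proceed in rounds.

A round starts with $B=\emptyset$. While $|B|<h\kappa/32$, compute for each $U$ a set $C\subseteq R_U\setminus B$ that maximizes
\begin{equation}\label{eq:piece}
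\gamma(B\cup C)-\gamma(B)-|C|/4 .
\end{equation}
This is a matching problem with penalty $0$ on $Q\cup B$, penalty $\theta/4$ on $R_U\setminus B$, and penalty $\theta$ elsewhere. If one of these sets has $|C|\ge\kappa/12$, add it to $B$ and call it a \emph{piece} of $U$. If none has, terminate the whole procedure.

The maximum in \eqref{eq:piece} is non-negative, so $\gamma(B)\ge|B|/4$ at all times. Once $|B|\ge h\kappa/32$, apply Lemma~\ref{lem:block} and stop if it finds a good step. Otherwise, consider the pieces in which at least a $1/64$ fraction of the vertices received a certificate. For each certified vertex $v$ in such a piece of $U$, set $p_{U,v}=p_v$ and delete $v$ from $R_U$. This ends the round.

The vectors recorded in one round sum to at most $1$ in every coordinate. A round that records anything for $U$ deletes at least $\kappa/768$ vertices from $R_U$, which proves (a). Every round makes at least $|B|/64\ge h\kappa/2048$ deletions in total. This proves (b) and bounds the number of rounds.

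Suppose (c) fails. Since $z^*$ serves all of $A$, at termination there is a set $A_1$ of more than $h\kappa/2$ group vertices that still lie in the residual sets of their hosts. Apply Lemma~\ref{lem:planted} to $A_1$ and the final set $B$. It gives a set $A_2$ with
\[
|A_2|\ge\Bigl(\tfrac7{16}-\tfrac5{32}\Bigr)h\kappa\ge h\kappa/4 .
\]
Some group contains at least $\kappa/4$ vertices of $A_2$. For its host, the maximum of \eqref{eq:piece} is thus at least $\kappa/16$. Since \eqref{eq:piece} is at most $3|C|/4$, every maximizer has size at least $\kappa/12$. This contradicts termination.
\end{proof}

\subsection{Finding a good step}

We write $x\lesssim y$, or $y\gtrsim x$, if $x\le y\cdot(\log n)^{O(1)}$. The next two lemmas assume that the call to Lemma~\ref{lem:cert} does not return a good step.

The first lemma shrinks a single set $U$. Apply Lemma~\ref{lem:cert} to $\{U\}$ with $s=|U|$, $h=1$ and $\kappa=k$. For each coordinate $e$ and each $j\in\{0,\dots,L-1\}$, define
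\[
U(e,j):=\{v\in U:p_{U,v}(e)\ge2^{-j}\}.
\]

\begin{lemma}\label{lem:guess}
Let $k=|U\cap A|\ge1$. Then $|U(e,j)|=O(2^j|U|/k)$ for all $e$ and $j$. Moreover, there is a set $X_0\subseteq U\cap A$ with $|X_0|\ge k/2$ such that every $X\subseteq X_0$ satisfies
\[
|X\cap U(e,j)|\ge\frac{2^j\phi|X|}{128L}\quad\text{for some }e\text{ and }j .
\]
\end{lemma}
\begin{proof}
The size bound follows from (a). Let $X_0$ be the set of vertices given by (c). For $v\in X_0$, the entries of $p_{U,v}$ below $2^{-(L-1)}$ contribute at most $\beta/(64n)\le F/64$ to $p_{U,v}^Tz^*$. Therefore
\[
\sum_{j}\sum_e z^*_e\,2^{1-j}\,|X\cap U(e,j)|\ge|X|\,\phi\beta/64 .
\]
There are $L$ values of $j$, and $\|z^*\|\le\beta$. The claim follows by averaging.
\end{proof}

The second lemma shrinks a family without changing its members. Apply Lemma~\ref{lem:cert} to $\F$, $h$ and $\kappa$, and define
\[
\F(e):=\Bigl\{U\in\F:\sum_{v\in U}p_{U,v}(e)\ge\phi\kappa/128\Bigr\}.
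\]

\begin{lemma}\label{lem:filter}
Let $\F$ be $(h,\kappa)$-rich with members of size at most $s$. Assume that $\kappa\gtrsim\alpha$ and $s/\kappa\lesssim n/(r\alpha)$. Then there are a coordinate $e$ and an integer $h'\ge1$ such that $\F(e)$ is $(h',\kappa)$-rich and
\[
h'\gtrsim h\cdot\frac{\alpha^3}{n},\qquad |\F(e)|\lesssim|\F|\cdot\frac{n}{h\kappa\,\alpha^2}.
\]
\end{lemma}
\begin{proof}
By (c), the sum of $p_{U,v}^Tz^*$ over the planted pairs is at least $h\kappa\phi\beta/64$. So for some coordinate $e$, the sum of $p_{U,v}(e)$ over these pairs is at least $h\kappa\phi/64$. Groups whose hosts lie outside $\F(e)$ contribute at most $h\kappa\phi/128$ to this sum. Every other group contributes $O(s/\kappa)$ by (a). The number $h'$ of groups with host in $\F(e)$ is therefore positive, and
\[
h'\gtrsim h\kappa\phi\cdot\frac{\kappa}{s}\gtrsim h\cdot\alpha\cdot\frac{\alpha}{r}\cdot\frac{r\alpha}{n}=h\cdot\frac{\alpha^3}{n}.
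\]
By (b),
\[
|\F(e)|\lesssim\frac{|\F|s}{h\kappa}\cdot\frac1{\phi\kappa}
\lesssim\frac{|\F|}{h\kappa}\cdot\frac{n}{r\alpha}\cdot\frac r\alpha .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
We describe a constant number of calls to Lemma~\ref{lem:cert}. Their inputs depend on $A$ and $z^*$ only through a constant number of choices. Each choice is a coordinate, a scale $j<L$, or an integer between $1$ and $n$. The algorithm tries all choices, which takes polynomial time. Suppose that no call returns a good step. We derive a contradiction in three stages.

\emph{Stage 1: $r$ is large.} Let $U_0=V\setminus Q$. For $i=0,1,2$, apply Lemma~\ref{lem:guess} to $U_i$ with $X=X_0$, and let $U_{i+1}$ be the resulting set $U_i(e,j)$. Writing $k_i=|U_i\cap A|$, we have $k_{i+1}\ge1$ and
\[
k_{i+1}\gtrsim\phi k_i,\qquad \frac{|U_{i+1}|}{k_{i+1}}\lesssim\frac{|U_i|}{k_i}\cdot\frac1{\phi k_i}.
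\]
Since $k_0\ge r/4$, it follows that
\[
1\le\frac{|U_3|}{k_3}\lesssim\frac nr\cdot\frac1{\phi^6r^3}=\frac{nr^2}{\alpha^6}.
\]
Hence $r\gtrsim n^{0.49}$.

\emph{Stage 2: a rich family.} Return to the application of Lemma~\ref{lem:guess} to $U_0$, and let $\kappa_j=\lceil2^j\phi k_0/(512L)\rceil$. Start with $X=X_0$. As long as $|X|\ge k_0/4$, some set $U_0(e,j)$ contains $\kappa_j$ vertices of $X$. Remove them from $X$ as a group of scale $j$. This process removes at least $k_0/4$ vertices, so the groups of one scale $j$ contain at least $k_0/(4L)$ vertices.

Fix this $j$, let $\kappa=\kappa_j$, and let $\F_0=\{U_0(e,j):e\in J(M)\}$. The family $\F_0$ has at most $n$ members, and it is $(h_0,\kappa)$-rich with
\[
h_0\kappa\gtrsim r\gtrsim n^{0.49}.
\]
Its members have size at most $s=O(2^jn/r)$, and $\kappa\gtrsim2^j\alpha$. So the assumptions of Lemma~\ref{lem:filter} hold.

\emph{Stage 3: filtering.} Apply Lemma~\ref{lem:filter} ten times. The parameters $s$ and $\kappa$ do not change. We obtain non-empty families $\F_0\supseteq\dots\supseteq\F_{10}$, where $\F_i$ is $(h_i,\kappa)$-rich. Since $\alpha^3/n=n^{-0.01}$ and $n/\alpha^2=n^{0.34}$, we have
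\[
h_i\kappa\gtrsim n^{0.49-0.01i},\qquad |\F_{i+1}|\lesssim|\F_i|\cdot n^{-0.15+0.01i}.
\]
The exponents in the second bound add up to $-1.05$ over $i=0,\dots,9$. Thus $|\F_{10}|\lesssim n^{-0.05}$. For large $n$ this is less than one, a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. We summarize the algorithm.

\medskip\hrule\smallskip
\noindent\textbf{Algorithm}
\smallskip\hrule
\begin{enumerate}
\item Compute $\nu$, $\tau$ and the solution of Lemma~\ref{lem:degree}. If $\nu=\tau$, return $c=0$.
\item For each $\Lambda=2^i(\tau-\nu)$ with $0\le i\le\lceil\log n\rceil$:
\begin{enumerate}
\item Let $M$ be a maximum-weight matching and let $P=\emptyset$.
\item While $r=|\ex(M)\setminus P|$ is positive:
\begin{enumerate}
\item Set $Q=P$ and $\theta=256\Lambda/r$.
\item Compute $N$ attaining $\Gamma(Q)$. If $|\ex(N)\setminus Q|>r/2$, search for a good step $(B,z)$ as in Proposition~\ref{prop:step}, add $B$ to $Q$, and repeat this step. If the search fails, abandon this value of $\Lambda$.
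\item Add $Q\cap\ex(N)$ to $P$ and set $M=N$.
\end{enumerate}
\item Compute a maximum-weight matching $\bar M$ among those covering $V\setminus P$, and a minimum cover $y$ among those vanishing on $\ex(\bar M)$.
\end{enumerate}
\item Return the stabilizer given by the cheapest solution found.
\end{enumerate}
\hrule

\end{document}
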